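\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\wdh}{\widehat}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\k}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}
\title[Optimal Diophantine inequalities in fields of series]{Optimal Diophantine inequalities in fields of power series in several variables}
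\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K_N$ be the field of fractions of the ring of power series in $N$ variables, in characteristic zero. Let $z\notin\K_N$ be an algebraic element of its $\m$-adic completion. We prove that $|z-x/y|\geq K|y\rad(y)|^{\tau}$, where $\tau$ is the best rate in Eisenstein's theorem for $z$ and $K$ is explicit. This exponent is the least possible for every $z$ and every $N$. In particular Rond's inequality holds with the exponent $2\tau$, with no $\varepsilon$. For $N=2$ the exponent $2\tau$ is reached at every height, up to a bounded error, and it is a rational number given by a resolution graph. This determines, up to a bounded term, the Artin function of every binary form over $\k[[T_1,T_2]]$.
\end{abstract}
\maketitle

\section{Introduction}
For $N\geq2$ the ring $\O_N=\k[[T_1,\dots,T_N]]$ is not a valuation ring, and its field of fractions $\K_N$ is not complete for the $\m$-adic norm. An equation can therefore have a root in the completion $\wdh\K_N$ without having one in $\K_N$. Such a root produces approximate solutions that are far from every exact solution, and the Artin function of the equation records how good they can be. Using Izumi's theorem \cite{Iz}, Rond proved the following in \cite{Ro2}: if $z\in\wdh\K_N\setminus\K_N$ is algebraic over $\K_N$, there are $a$ and $K>0$ such that
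\begin{equation}\label{rond}
\left|z-\frac xy\right|\geq K|y|^a\qquad\text{for all }x,y\in\O_N,\ y\neq0.
\end{equation}
He deduced that the Artin function of a binary form has an affine bound.

These results were extended to excellent Henselian local domains by Ito and Izumi \cite{II} and by Hickel \cite{Hi} (see also \cite{HII}), and to Abhyankar valuations in \cite{Ro3}. The extensions enlarge the setting, but do not identify the exponent. No bound in terms of the degree is possible, since quadratic elements already require arbitrarily large exponents \cite{Ro1}.

The right invariant comes from Eisenstein's theorem, in the form given to it by Tougeron \cite{To} and Rond \cite{Ro3}. Let $0\neq g\in\m$ and let $p\geq1$ be an integer. An \emph{expansion of type $(g,p)$} of $z\in\wdh\K_N$ is an identity
\[
z=\frac1c\sum_{j\geq0}\frac{a_j}{g^j},\qquad c,a_j\in\O_N,\quad c\neq 0,\quad \ord\Big(\frac{a_j}{g^j}\Big)\geq jp .
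\]
We put
\[
\tau(z):=\sup\Big\{\frac{p}{\ord g}\ :\ z\text{ has an expansion of type }(g,p)\Big\}.
\]
The elements with an expansion of a given type form a $\K_N$-algebra. So, for algebraic $z$, the number $\tau(z)$ depends only on the field $\K_N(z)$.

Our main result is an inequality of $abc$ type. The field $\k$ has characteristic zero, and the other notations are listed below.

\begin{theorem}\label{main}
Let $z\in\wdh\K_N\setminus\K_N$ be algebraic over $\K_N$, and let $\tau=\tau(z)$. Then $0<\tau<\infty$, and there is $K>0$ such that
\begin{equation}\label{abc}
\left|z-\frac xy\right|\ \geq\ K\,|y\rad(y)|^{\tau}\ \geq\ K\,|y|^{2\tau}\qquad\text{for all }x,y\in\O_N,\ y\neq0.
\end{equation}
The first inequality holds with no smaller exponent, whatever $K>0$. If $z$ is integral over $\O_N$ and $\Delta$ is the discriminant of its minimal polynomial, one can take $K=|\Delta|^{(3\tau+1)/2}$.
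\end{theorem}

In two variables the exponent $2\tau$ is optimal too, at every height. Put
\[
h_z(n):=\max\{\ord(z-x/y)\ :\ x,y\in\O_N,\ \ord y\leq n\}.
\]

\begin{theorem}\label{two}
Let $N=2$ and let $z$ be as above. Then $\tau(z)$ is rational and
\[
h_z(n)=2\tau(z)\,n+O(1).
\]
Thus \eqref{rond} holds for some $K>0$ if and only if $a\geq2\tau(z)$.
\end{theorem}

Formula \eqref{formula} below computes this number from an embedded resolution of $\Delta=0$. These two theorems sharpen the affine bound of \cite{Ro2} as follows; the slope is given in Theorem \ref{artin}.

\begin{theorem}\label{artin0}
The Artin function of a nonconstant homogeneous polynomial $P\in\O_2[X,Y]$ has the form $\beta(i)=\sigma i+O(1)$, with $\sigma\in\Q$.
\end{theorem}

\subsection{Notations}
Throughout, $N\geq2$, and $\k$ is a field of characteristic zero except in Remark \ref{charp}.
\begin{itemize}
\item $\O_N$ is the ring of formal power series, $\m$ its maximal ideal, $\ord$ the $\m$-adic valuation, and $|x|=\exp(-\ord x)$.
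\item $\wdh\K_N=\k(T_1/T_N,\dots,T_{N-1}/T_N)((T_N))$ is the completion of $\K_N$.
\item $\rad(y)$ is the product of the distinct irreducible factors of $y\in\O_N$. It is defined up to a unit.
\item $\V$ is the set of discrete valuations $w:\K_N^*\to\Q$ that are nonnegative on $\O_N$ and satisfy $\min_i w(T_i)=1$. They satisfy $w\geq\ord$ on $\O_N$.
\item Let $F=\sum c_jX^j$ be nonconstant with $c_0\neq0$, and let $w$ be a valuation. We put
\[
\phi_w(F):=\max_{j\geq1}\frac{w(c_0)-w(c_j)}{j}.
\]
By the Newton polygon, this is the largest valuation of a root of $F$.
\end{itemize}

\begin{rem}
For $N\geq3$ we do not determine the best exponent in \eqref{rond}, the inequality without the radical. By Theorem \ref{main} the infimum of the admissible exponents lies in $[\tau,2\tau]$. For every $N$ it can equal $2\tau$ (Example \ref{exquad}), but it can be smaller already for $N=3$ (Example \ref{exthree}). So Theorem \ref{two} does not extend to three variables. Characteristic zero is needed in Theorem \ref{main} (Remark \ref{charp}).
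\end{rem}

\section{Proof of the main theorem}
We show that one good approximation of $z$ generates a whole expansion, with $g$ close to a power of $y\rad(y)$. The main step is a maximum principle for the smallest root of a polynomial (Proposition \ref{max}).

We begin with an inequality on the projective line, which is only a tool here and for which we claim no novelty. It generalizes the Mason--Stothers theorem, in the direction of Yamanoi's theorem on moving targets \cite{Ya}. It is an instance of the Milnor--Wood inequality, whose use for height bounds goes back to the topological proof of Szpiro's inequality \cite{ABKP}.

We use the following result of Malyutin \cite{Ma}; see also \cite[Theorem 1]{Fe}. For $n\geq2$ there is a real function $\omega$ on the braid group $\mathcal B_n$ such that
\[
|\omega(\beta\beta')-\omega(\beta)-\omega(\beta')|\leq1,\qquad \omega(\beta^j)=j\,\omega(\beta)\quad(j\in\mathbb Z),
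\]
which equals $1$ on the full twist and vanishes on $\mathcal B_{n-1}$. The displayed properties imply that $\omega$ is invariant under conjugation and additive on commuting elements.

\begin{lemma}\label{braid}
Let $\kappa$ be an algebraically closed field of characteristic zero. Let $G\in\kappa[u][X]$ have positive degree in $X$, with $G(u,0)\neq0$. For $\alpha\in\PP^1(\kappa)$ let $m_\alpha$ be the largest order of a Puiseux root of $G$ at $\alpha$. Let $\Sigma\subset\PP^1(\kappa)$ be finite, with $\infty\in\Sigma$ and $\#\Sigma\geq2$. Assume that at each $\alpha\notin\Sigma$ the roots of $G$ lie in $\kappa[[u-\alpha]]$, and that distinct roots have distinct constant terms. Then
\[
\sum_{\alpha\in\Sigma}m_\alpha\leq\#\Sigma-2 .
\]
\end{lemma}

\begin{proof}
Replace $G$ by its monic squarefree part in $\kappa(u)[X]$. The hypothesis then says that, outside $\Sigma$, its coefficients are regular and its discriminant does not vanish. By the Lefschetz principle we may take $\kappa=\C$. If a root vanishes at $\alpha\notin\Sigma$, then $m_\alpha\geq1$, so the inequality for $\Sigma\cup\{\alpha\}$ implies the one for $\Sigma$. We may thus assume that no root vanishes outside $\Sigma$.

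Let $n=1+\deg_XG$. For $u\notin\Sigma$, the set $\{0\}\cup\{1/\xi: G(u,\xi)=0\}$ consists of $n$ distinct points of $\C$. Standard loops around the points of $\Sigma$ give braids $\beta_\alpha\in\mathcal B_n$ whose product, in a suitable order, is $1$. One of them is the inverse of a product of the $\#\Sigma-1$ others, so
\[
\Big|\sum_{\alpha\in\Sigma}\omega(\beta_\alpha)\Big|\leq\#\Sigma-2.
\]

It remains to show that $\omega(\beta_\alpha)=-m_\alpha$. Write a local parameter at $\alpha$ as $t^q$, with $q$ sufficiently divisible. The $n$ points are $t^{-qm_\alpha}b_i(t)$, with $b_i$ holomorphic at $0$. One of the $b_i$ is zero, and another does not vanish at $0$. As $t$ runs over a small circle, the $b_i(t)$ stay in small disjoint discs, each containing fewer than $n$ of them. Their braid is therefore a product of commuting braids, each conjugate into $\mathcal B_{n-1}$, and $\omega$ vanishes on it. The factor $t^{-qm_\alpha}$ adds $-qm_\alpha$ full twists, which are central. Hence $\omega(\beta_\alpha^q)=-qm_\alpha$.
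\end{proof}

\begin{prop}\label{max}
Let $F\in\O_N[X]$ be monic and nonconstant, with $F(0)\neq0$ and with discriminant $D\neq0$. Put $\delta=\rad(D)$. Then for every $w\in\V$,
\[
\phi_w(F)+w(\delta)\ \geq\ \phi_{\ord}(F)+\ord\delta .
\]
\end{prop}

\begin{proof}
\textbf{Step 1: a disc joining $\ord$ to $w$.}
By Cohen's theorem, the completed valuation ring of $w$ is $\kappa_0[[s^{1/m}]]$ for some $m$ and some field $\kappa_0\supset\k$, and $w$ is the order in $s$. Let $s\gamma_i$ be the image of $T_i$. Let $\kappa$ be an algebraic closure of $\kappa_0(\lambda_1,\dots,\lambda_N)$, where the $\lambda_i$ are indeterminates. Put
\[
A=\bigcup_n\kappa[[s^{1/n}]],\qquad \mathcal T=\bigcup_n\kappa[u][[s^{1/n}]],
\]
and write $v$ for the order in $s$. We embed $\O_N$ in $\mathcal T$ by $T_i\mapsto s(\gamma_i+\lambda_iu)$. For $f\in\O_N$ we then have $v(f)=\ord f$ and $v(f|_{u=0})=w(f)$.

Let $0\neq f\in\mathcal T$, $a\in A$ and $r\in\Q_{\geq0}$. Put $v_{a,r}(f)=v(f(a+s^ru))$, and let $\tilde f\in\kappa[u]$ be the coefficient of the lowest power of $s$ in $f(a+s^ru)$. If $f(a+u)=\sum f_iu^i$, then $v_{a,r}(f)=\min_i(v(f_i)+ir)$. This is a continuous piecewise affine function of $r$, with finitely many breaks, all rational. Its right slope is $\ord_0\tilde f$, its left slope is $\deg\tilde f$, and it tends to $v(f(a))$ as $r\to\infty$. By Weierstrass preparation, $f$ has finitely many zeros in $A$, and the right slope is the number of them, with multiplicity, in the disc
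\[
U(a,r):=\{b\in A: v(b-a)>r\}.
\]

\textbf{Step 2: an inequality between slopes.}
Write $F=\sum c_jX^j$ and $\varphi_a(r)=\phi_{v_{a,r}}(F)$. The function $\varphi_a$ is continuous and piecewise affine with rational breaks. It is nonnegative because $F$ is monic. Fix $a$ and $r$. Let $G\in\kappa[u][X]$ be the coefficient of the lowest power of $s$ in $F(a+s^ru,s^{\varphi_a(r)}X)$. Then $G=\tilde c_0+\sum_{j\in J}\tilde c_jX^j$, where $J$ is the set of indices attaining the maximum that defines $\varphi_a(r)$. The numbers $m_\alpha$ attached to $G$ equal $\max_{j\in J}(\ord_\alpha\tilde c_0-\ord_\alpha\tilde c_j)/j$. Hence
\[
m_\alpha=\varphi_b'(r^+)\quad\text{for }\alpha\in\kappa,\ b\in U(a+\alpha s^r,r),
\]
and $m_\infty=-\varphi_a'(r^-)$ if $r>0$.

Suppose that $D$ has no zero in $U(a,r)$. Then $D(a+s^ru)$ is a power of $s$ times a unit of some ring $\kappa[[s^{1/n},u]]$. By the Abhyankar--Jung theorem \cite{PR}, the roots of $F(a+s^ru,X)$ lie in this ring after enlarging $n$. Their differences divide the discriminant, so each difference is a power of $s$ times a unit. The roots of $G$ at $u=0$ are the leading coefficients, in $\kappa[[u]]$, of those roots of $F$ whose order in $s$ is $\varphi_a(r)$. Any two of them are thus equal or differ by a unit. In particular
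\begin{equation}\label{empty}
\varphi_a'(r^+)\geq0\quad\text{if $D$ has no zero in $U(a,r)$.}
\end{equation}

Now let $D(a)=0$ and $r>0$. Let $S$ be the set of $\alpha\in\kappa$ such that $D$ has a zero in $U(a+\alpha s^r,r)$; it contains $0$. The previous paragraph, applied at $a+\alpha s^r$ for each $\alpha\notin S$, shows that Lemma \ref{braid} applies to $G$ and $\Sigma=S\cup\{\infty\}$. It gives
\begin{equation}\label{slopes}
\varphi_a'(r^-)-1\ \geq\ \sum_{\alpha\in S}\big(\varphi'_{a+\alpha s^r}(r^+)-1\big).
\end{equation}

\textbf{Step 3: counting distinct zeros.}
We claim that $\varphi_a'(r^+)\geq1-n$ whenever $U(a,r)$ contains exactly $n\geq1$ distinct zeros of $D$. This slope depends only on the disc, so we may assume $D(a)=0$. Let $r_1>r$ be the minimum of $v(b-a)$ over the other zeros $b$ in the disc, with $r_1=\infty$ if $n=1$. At radii strictly between $r$ and $r_1$ we have $S=\{0\}$, so $\varphi_a$ is concave on $[r,r_1)$ by \eqref{slopes}.

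If $n=1$ the claim follows, since a nonnegative concave function on $[r,\infty)$ is nondecreasing. If $n\geq2$, then at the radius $r_1$ the $n$ zeros split among at least two discs, which contain $n_\alpha<n$ of them. By \eqref{slopes} and induction,
\[
\varphi_a'(r^+)\geq\varphi_a'(r_1^-)\geq1-\sum n_\alpha=1-n.
\]
This proves the claim.

Every zero of $D$ is a zero of $\delta$. By the claim and \eqref{empty}, the function $\varphi_0(r)+v_{0,r}(\delta)$ is therefore nondecreasing. Its value at $0$ is $\phi_{\ord}(F)+\ord\delta$, and its limit at infinity is $\phi_w(F)+w(\delta)$.
\end{proof}

\begin{lemma}\label{expand}
Let $F\in\O_N[X]$ be monic and separable with $F(0)\neq0$, and let $e\in\wdh\K_N$ be a root of $F$. Let $0\neq g\in\m$ and let $H>\ord g$ be an integer. Assume that, for each $w\in\V$ with $w(g)<H$, only one root of $F$ has valuation $\phi_w(F)$, and that for $w=\ord$ this root is $e$. Then $e$ has an expansion of type $(g,H-\ord g)$.
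\end{lemma}

\begin{proof}
Write $F=\sum_{j=0}^dc_jX^j$ and $p=H-\ord g$. By the Newton polygon, $c_1\neq0$, and the elements $\eta_j=c_jc_0^{j-1}/c_1^j$, for $2\leq j\leq d$, satisfy $w(\eta_j)>0$ whenever $w\in\V$ and $w(g)<H$.

Let $B=\O_N[\m^H/g]$, and let $\n$ be the ideal of $B$ generated by $\m$ and $\m^H/g$. As $\ord$ is positive on $\n$, we have $B/\n=\k$. Each $\eta_j$ is integral over $B_\n$. Otherwise $\n$ and $1/\eta_j$ would generate a proper ideal of the Noetherian domain $B_\n[1/\eta_j]$. Some discrete valuation would be nonnegative on this ring and positive on this ideal. After normalization it would be an element $w\in\V$ with $w(g)<H$ and $w(\eta_j)<0$, which is excluded. So $B_\n[\eta_2,\dots,\eta_d]$ is a finite $B_\n$-module, and some nonzero $c\in\O_N$ multiplies it into $B_\n$.

The element $\zeta=c_1e/c_0$ has order $0$ and satisfies $\zeta=-1-\sum\eta_j\zeta^j$. The right side defines a contraction of the valuation ring of $\wdh\K_N$. Iterating it from $0$ shows that $\zeta$ is a limit of polynomials in the $\eta_j$ with integer coefficients. Hence $c\zeta$ lies in the closure of $B_\n$. This is also the closure of $B$, by the geometric series.

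Finally, $B=\sum_i\m^{Hi}/g^i$, and the elements of $\m^{Hi}/g^i$ have order at least $ip$. So for each $j\geq0$ there is $x_j\in\O_N$ with $\ord(c\zeta-x_j/g^j)\geq(j+1)p$. Taking $a_0=x_0$ and $a_j=x_j-gx_{j-1}$ gives an expansion of type $(g,p)$ of $c\zeta$, and hence of $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The partial sums of an expansion of type $(g,p)$ are fractions $x/y$ with $y=cg^j$. They satisfy $\ord(z-x/y)\geq jp-O(1)$, while $\ord y$ and $\ord(y\rad(y))$ both equal $j\ord g+O(1)$. So every exponent admissible in \eqref{rond}, or in the first inequality of \eqref{abc}, is at least $\tau$. This proves the optimality. It also gives $\tau<\infty$, by Rond's theorem.

To prove \eqref{abc}, we may multiply $z$ by a nonzero element of $\O_N$ and assume that $z$ is integral. Let $Q\in\O_N[Z]$ be its minimal polynomial, with roots $z=z_1,\dots,z_d$, where $d\geq2$. The residue of $z$ is algebraic over $\k$, so it lies in $\k$. If $\Delta$ were a unit, Hensel's lemma would give $z\in\O_N$. Thus $\Delta\in\m$.

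Fix $x$ and $y\neq0$, and put
\[
h=\ord(z-x/y),\qquad e=x-yz,\qquad F=\prod_i(X-x+yz_i)\in\O_N[X].
\]
The discriminant of $F$ is $y^{d(d-1)}\Delta$, whose radical is $\delta=\rad(y\Delta)$. Put
\begin{equation}\label{gH}
g=(y\delta)^2\Delta,\qquad H=2\ord(\delta e)=\ord g+2h-\ord\Delta .
\end{equation}
For $w\in\V$ write $\phi_w=\phi_w(F)$, and let $\psi_w\leq\phi_w$ be the second largest of the valuations of the $d$ roots of $F$. The difference of two roots is $y(z_i-z_j)$, and all the $z_i$ are integral. Hence $\psi_w\leq w(y)+\frac12w(\Delta)$. Proposition \ref{max} gives $\phi_w\geq\frac12H-w(\delta)$. Therefore
\begin{equation}\label{gap}
2(\phi_w-\psi_w)\ \geq\ H-w(g)\qquad\text{for all }w\in\V .
\end{equation}

Suppose that $2h>\ord\Delta$. Then $H>\ord g$ and $\ord e>\psi_{\ord}$. By \eqref{gap}, Lemma \ref{expand} applies. So $e$, and hence $z$, has an expansion of type $(g,2h-\ord\Delta)$. This case occurs for some $x/y$ because $\K_N$ is dense in $\wdh\K_N$; thus $\tau>0$. In all cases we obtain
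\[
2h-\ord\Delta\ \leq\ \tau\ord g\ \leq\ \tau\big(2\ord(y\rad(y))+3\ord\Delta\big).
\]
This is the first inequality of \eqref{abc}, with the stated constant. The second holds because $\rad(y)$ divides $y$.
\end{proof}

\begin{ex}\label{exquad}
The proof also gives upper bounds for $\tau$. Suppose that $Q$ has no root in the completion of $\K_N$ at some $w\in\V$, and that $w\leq(1+\rho)\ord$ on $\O_N$. Then $\phi_w=\psi_w$, since a side of length one in the Newton polygon would give such a root. So $H\leq(1+\rho)\ord g$ by \eqref{gap}. By \eqref{gH}, the first inequality of \eqref{abc} holds with the exponent $\rho$, and therefore $\tau\leq\rho$.

Take $z=T_1(1+T_2^r/T_1^2)^{1/2}$ with $r\geq3$, as in \cite{Ro1}. The binomial series is an expansion of type $(T_1^2,r-2)$. The monomial valuation with weights $(r/2,1,\dots,1)$ gives the opposite bound. Thus $\tau(z)=r/2-1$ for every $N$. By Theorems \ref{main} and \ref{two}, the least exponent in \eqref{rond} is $r-2$ for every $N$.
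\end{ex}

\begin{ex}\label{exthree}
Let $N=3$, put $s_i=T_i^2/T_3$ for $i=1,2$, and let
\[
z=\big((1+s_1)(1+s_2)(1-s_1-s_2)\big)^{1/2}\in\k[[s_1,s_2]]\subset\wdh\K_3 ,
\]
with constant term $1$. The Taylor series is an expansion of type $(T_3,1)$, so $2\tau(z)\geq2$. We show that \eqref{rond} nevertheless holds with $a=3/2$.

Each monomial of $\O_3$ can be written uniquely as $T_1^{\epsilon_1}T_2^{\epsilon_2}T_3^ns_1^is_2^j$, with $\epsilon_1,\epsilon_2\in\{0,1\}$ and $i+j\leq n$. Multiplication by $z$ preserves the triple $(\epsilon_1,\epsilon_2,n)$. Keep in $x$ and $y$ only the terms having the triple of a chosen monomial of lowest degree in $y$. This does not decrease $\ord(z-x/y)$. We now have $x/y=P_1(s)/P_2(s)$, with polynomials of degree at most $n\leq\ord y$. Moreover $\ord(z-x/y)$ is at most the multiplicity $m$ of $P_2z-P_1$ at $s=0$.

On the quadric $u_1^2+u_2^2+u_3^2=3$, put $s_i=u_i^2-1$. These are local coordinates at the four points $(\pm1,\pm1,\pm1)$ with product $1$, and there $z=u_1u_2u_3$. The polynomial $P_2u_1u_2u_3-P_1$ has degree at most $2n+3$. It is nonzero on the quadric, as one sees by changing the sign of $u_3$. It cuts out a curve of multiplicity $m$ at the four points. The cubics singular at these points have as base locus the six lines joining them, none of which lies on the quadric. B\'ezout's theorem, applied with a general such cubic, gives $8m\leq6(2n+3)$. Hence $\ord(z-x/y)\leq\frac32\ord y+\frac94$.
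\end{ex}

\begin{rem}\label{charp}
In any characteristic, an integral separable $z$ of degree $d\geq2$ satisfies
\[
|z-x/y|\geq|\Delta|^{d(\tau+1)/2}\,|y|^{d\tau}.
\]
Indeed, for $h\geq0$ we have $\phi_w+(d-1)\psi_w\geq w(F(0))\geq\ord F(0)\geq h+d\ord y$. So \eqref{gap} holds with $g=(y^2\Delta)^d$ and $H=2h+2d\ord y$, and Lemma \ref{expand} does not use the characteristic.

In positive characteristic the factor $d$ cannot be replaced by a constant. Let $q$ be a power of the characteristic, let $s=T_1^2/T_2$, and take Mahler's series $z=\sum_{i\geq0}s^{q^i}\in\wdh\K_2$, a root of $Z^q-Z+s$. Its partial sums, with $y=T_2^{q^i}$, force an exponent at least $q$ in both \eqref{rond} and the first inequality of \eqref{abc}. On the other hand $h_z(n)\leq q^{i+1}$ for $n<q^{i+1}-q^i$. Otherwise the reduction of Example \ref{exthree} would give a nonzero polynomial $P_2\sum_{j\leq i}s^{q^j}-P_1$ of degree less than $q^{i+1}$ and of order at least $q^{i+1}$. Hence $\tau(z)\leq q/(q-1)$.
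\end{rem}

\section{The case of two variables}
We prove Theorem \ref{two}. The good fractions are Pad\'e approximants. Their rate is twice that of the best expansion, as in the theorem of Gonchar, Rakhmanov and Stahl on complex rational approximation (see \cite{Ra}), which suggested the statement. As before, $z$ is taken integral.

We may assume that $\k$ is algebraically closed. Indeed, an approximation $x/y$ over $\overline\k$ can be truncated, so that its coefficients lie in a finite extension of $\k$. Decompose $x$ and $y$ along a basis of that extension, and keep a component in which the denominator has order $\ord y$. The resulting fraction over $\k$ is at least as close to $z$. So $h_z$ does not change, and in particular $z$ is not a fraction over $\overline\k$. The number $\tau$ can only increase on passing to $\overline\k$. Theorem \ref{two} over $\overline\k$ and Theorem \ref{main} over $\k$ then show that it does not change either.

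\subsection{The formula}
Let $\X\to\Spec\O_2$ be a composition of point blow-ups, the first at the origin, such that the total transform of $\Delta=0$ has simple normal crossings. Let $E_i$, $i\in I$, be the exceptional curves, with $E_0$ coming from the first blow-up. Write $\m\O_\X=\O_\X(-M)$ and $M=\sum m_iE_i$. Put $w_i=\ord_{E_i}/m_i\in\V$. We have $m_0=1$, $w_0=\ord$, $M\cdot E_0=-1$, and $M\cdot E_i=0$ for $i\neq0$. We use three standard facts.
\begin{enumerate}
\item[(a)] Let $W$ be a $\Q$-divisor supported on a connected union of curves $E_i$, with $W\cdot E_i\leq0$ for each of them. Then $W$ is zero or has a positive coefficient on each of them.
\item[(b)] A line bundle on $\X$ of nonnegative degree on every $E_i$ is generated by its global sections and has $H^1=0$ \cite[Theorem 12.1]{Li}.
\item[(c)] The dual graph is a tree. Parametrize its edges by the normalized monomial valuations at the double points. Then, for $f\in\O_2$, the value $w(f)$ is nondecreasing along every segment starting at $E_0$ \cite[Chapter 6]{FJ}.
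\end{enumerate}

Let $\Y$ be the normalization of $\X$ in $L=\K_2(z)$. Call a curve of $\Y$ above $E_i$ \emph{split} if its ramification index and residue degree are both $1$. Such a curve maps isomorphically onto $E_i$. The inclusion $L\subset\wdh\K_2$ defines a split curve $E_0'$ above $E_0$.

By the Abhyankar--Jung theorem, the completed local ring of $\Y$ at a closed point is a ring of invariants of $\k[[s_1^{1/n},s_2^{1/n}]]$, where $s_1,s_2$ are coordinates on $\X$ adapted to the normal crossings. So it has only one branch above each axis. If this branch belongs to a split curve, the local degree is $1$. Thus $\Y\to\X$ is \'etale along split curves.

Let $\Gamma'$ be the connected component containing $E_0'$ of the union of the split curves. Its dual graph is connected and maps to a tree in a locally injective way, hence injectively. So $\Gamma'$ maps isomorphically onto a connected curve
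\[
\Gamma=\bigcup_{i\in I_0}E_i .
\]
By \'etaleness, the formal neighbourhoods of $\Gamma'$ and $\Gamma$ are isomorphic. Thus $z$ is a formal function on $\X$ along $\Gamma$. We have $I_0\neq I$, since otherwise $z\in\O_2$ by the theorem on formal functions. Let $I_1\neq\emptyset$ be the set of $j\notin I_0$ such that $E_j$ meets $\Gamma$. These curves $E_j$ are pairwise disjoint.

Let $W$ be the $\Q$-divisor supported on $\Gamma$ such that $W\cdot E_i=M\cdot E_i$ for $i\in I_0$. Let $\theta$ be its coefficient on $E_0$. Equivalently, $\theta$ is the $(0,0)$ entry of the inverse of the matrix $(-E_i\cdot E_j)_{i,j\in I_0}$. By (a), $W$ has positive coefficients on $\Gamma$. So $(M-W)\cdot E_i$ is negative for $i\in I_1$ and zero otherwise. Using (a) again, we get $0<\theta<1$. We shall prove that
\begin{equation}\label{formula}
\tau(z)=\frac{\theta}{1-\theta}.
\end{equation}
Denote the right side by $\rho$.

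\subsection{The upper bound}
\begin{lemma}\label{boundary}
For all $x$ and $y\neq0$, the pair $(g,H)$ of \eqref{gH} satisfies $w_j(g)\geq H$ for every $j\in I_1$.
\end{lemma}

\begin{proof}
Suppose that $\epsilon=\frac12(H-w_j(g))>0$. Then $H>\ord g$, so $\ord e=\phi_{\ord}$, as in the proof of Theorem \ref{main}. The chain of curves from $E_0$ to $E_j$ lifts to a chain from $E_0'$ to a curve $E_j'$, with all its double points in $\Gamma'$. The curve $E_j'$ is not split, because $j\notin I_0$. The normalized monomial valuations at these double points form a path of valuations $w$ of $L$, from $E_0'$ to $E_j'$. The function $\phi_w-w(e)$ is continuous along this path.

At rational weights, \eqref{gap} and (c) give $\phi_w-\psi_w\geq\epsilon$. Since $e$ is a root of $F$, the function $\phi_w-w(e)$ takes its values in $\{0\}\cup[\epsilon,\infty)$ at these points, and hence everywhere. It vanishes at $E_0'$, so it vanishes at $E_j'$. There $e$ is the only root of $F$ of largest valuation, so it lies in the completion of $\K_2$ at $w_j$. As $L=\K_2(e)$, the curve $E_j'$ is split, a contradiction.
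\end{proof}

Let $W_g$ be the exceptional part of the divisor of $g$ on $\X$. Then $W_g\cdot E_i\leq0$ for all $i$. By the lemma, $W_g-H(M-W)$ has a nonnegative coefficient on $E_j$ for $j\in I_1$. Its part supported on $\Gamma$ therefore has nonpositive intersection with every curve of $\Gamma$, and is effective by (a). The coefficient of $E_0$ gives $\ord g\geq(1-\theta)H$, that is, $2h-\ord\Delta\leq\rho\ord g$. So the first inequality of \eqref{abc} holds with the exponent $\rho$, and
\begin{equation}\label{upper}
\tau\leq\rho .
\end{equation}

We need a second consequence of the lemma. Since $\delta$ divides $y\Delta$, we have $w_j(\delta)-\ord\delta\leq w_j(y\Delta)-\ord(y\Delta)$. Hence there is a constant $C_1$, independent of $x$ and $y$, such that
\begin{equation}\label{double}
\ord(z-x/y)\leq2\big(w_j(y)-\ord y\big)+C_1\qquad(j\in I_1).
\end{equation}

\subsection{The approximants}
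Choose an integer $l\geq1$ such that $lW$ is integral. Put $p=l\theta$ and $q=l-p$, so that $\rho=p/q$. Let $\mathcal L=\O_\X(-l(M-W))$. By (b) there is a section $f\in H^0(\mathcal L)\subset\O_2$ that vanishes identically on no $E_i$. Its order is $q$.

Choose general linear coordinates $(T,t)$. Then $w_i(t)=1$ for all $i$, and the strict transform of $t=0$ meets only $E_0$. After multiplication by a unit, $f$ is a Weierstrass polynomial of degree $q$ in $T$. Put
\[
u=T/t,\qquad \bar f=f/t^q,\qquad \xi=t^l/f=t^p/\bar f .
\]
Then $\bar f\in\k[[t]][u]$ is monic of degree $q$, and $\ord\xi=p$. Let $\Lambda\subset\k[[t]][u]$ be the module of polynomials of degree less than $q$.

\medskip\noindent\textbf{Step 1: an expansion in powers of $\xi$.}
For $i\geq1$, the product $f^iz$ defines a section of $\mathcal L^i$ on the divisor $ilW$. The kernel of the restriction $\mathcal L^i\to\mathcal L^i|_{ilW}$ is $\O_\X(-ilM)$, which has $H^1=0$. So there is $x_i\in\O_2$ with $\ord(f^iz-x_i)\geq il$. Taking differences gives
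\[
t^pz=\sum_{i\geq1}\frac{a_i}{f^i},\qquad a_i\in\O_2,\quad \ord\Big(\frac{a_i}{f^i}\Big)\geq ip.
\]
In a Weierstrass division $a=bf+r$, both $bf$ and $r$ have order at least $\ord a$, because the initial form of $f$ is monic of degree $q$ in $T$. Dividing the $a_i$ repeatedly and collecting terms, we obtain
\[
t^pz=z^++z^-,\qquad z^+\in\O_2,\qquad z^-=\sum_{i\geq1}r_i\xi^i,\quad r_i\in\Lambda .
\]

\medskip\noindent\textbf{Step 2: the linear system.}
Fix $n\geq1$, and consider $Y=\sum_{i=0}^nY_i\xi^{-i}$ with unknown $Y_i\in\Lambda$. Euclidean division by $\bar f=t^p\xi^{-1}$ writes a product of two elements of $\Lambda$, bilinearly, as an element of $\Lambda+\Lambda\xi^{-1}$. So
\[
Yz^-=\sum_{i\geq-n}R_i\xi^i,
\]
where the $R_i\in\Lambda$ depend $\k[[t]]$-linearly on $(Y_0,\dots,Y_n)$. The system $R_1=\dots=R_n=0$ has $qn$ equations and $q(n+1)$ unknowns. Choose a solution in which the $Y_i$ are not all divisible by $t$, and put $X=\sum_{i\leq0}R_i\xi^i$. Then
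\[
\ord(Yz^--X)\geq(n+1)p .
\]

Both $X$ and $Y$ lie in $\k((t))[u]$ and have degree less than $q(n+1)$. Let $b=\ord Y$. We have $b\leq0$, since otherwise all the coefficients $t^{-ip}Y_i$ of the $\bar f$-adic expansion of $Y$ would lie in $t\Lambda$. It follows that $\ord X\geq b$. Therefore
\[
x=t^{q(n+1)-b}(X+z^+Y),\qquad y=t^{p+q(n+1)-b}\,Y
\]
belong to $\O_2$, and
\begin{equation}\label{pade}
\ord y=qn+l,\qquad \ord(z-x/y)\geq np-b .
\end{equation}

\medskip\noindent\textbf{Step 3: the size of $Y$.}
We show that $w_j(Y)\leq C_2$ for some $j\in I_1$, with $C_2$ independent of $n$. The discriminant of $\bar f-\lambda t^p$ in $u$ is a nonzero polynomial in $\lambda$ over $\k[[t]]$. For all but finitely many $\lambda\in\k$ it has a fixed order $2C_2$. Take $\lambda$ general, and let $\alpha_1,\dots,\alpha_q$ be the Puiseux roots of $\bar f-\lambda t^p$. They have nonnegative order.

At these roots $\xi^{-1}=\lambda$, so $Y$ takes the same values as $\sum\lambda^iY_i$. For general $\lambda$, this element of $\Lambda$ is not divisible by $t$. Cramer's rule for the Vandermonde matrix of the $\alpha_i$ gives a root $\alpha$ with $\ord_tY(\alpha)\leq C_2$.

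The arc $(T,t)=(t\alpha,t)$ lies on the curve $f=\lambda t^l$. Now $f-\lambda t^l$ is a section of $\mathcal L$, and for general $\lambda$ it vanishes identically on no $E_i$. For $i\notin I_1$ the bundle $\mathcal L$ has degree zero on $E_i$, so the section has no zero on $E_i$. The lifted arc thus passes through a point of a single exceptional curve $E_j$, with $j\in I_1$. Near this point the divisor of $t$ is $m_jE_j$. Hence $\ord_ty(t\alpha,t)\geq w_j(y)$. As $y/Y$ is a power of $t$, we get $w_j(Y)\leq\ord_tY(\alpha)\leq C_2$.

\medskip\noindent\textbf{Conclusion.}
We have $w_j(y)-\ord y=w_j(Y)-b\leq C_2-b$. So \eqref{double} and \eqref{pade} give
\[
np-b\leq2(C_2-b)+C_1,
\]
that is, $-b\geq np-C_1-2C_2$. Returning to \eqref{pade},
\[
h_z(qn+l)\geq2np-C_1-2C_2 .
\]
Since $h_z$ is nondecreasing, $h_z(n)\geq2\rho n-O(1)$ for all $n$. Theorem \ref{main} gives $h_z(n)\leq2\tau n+O(1)$. Together with \eqref{upper}, this proves \eqref{formula} and Theorem \ref{two}.\qed

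\section{Application to the study of Artin functions}
The Artin function of $P\in\O_N[X,Y]$ is the least function $\beta$ with the following property \cite{Ar}: if $P(x,y)\in\m^{\beta(i)+1}$, then $(x,y)$ is congruent modulo $\m^{i+1}$ to a zero of $P$ in $\O_N^2$. The next statement contains Theorem \ref{artin0}.

\begin{theorem}\label{artin}
Let $P\in\O_N[X,Y]$ be nonzero and homogeneous of degree $d\geq1$. Put
\[
\sigma=d+2\max_z n_z\tau(z),
\]
where $z$ runs over the roots of $P(Z,1)$ in $\wdh\K_N\setminus\K_N$ and $n_z$ is the multiplicity of $z$. If there is no such root, put $\sigma=d$. Then $\beta(i)\leq\sigma i+O(1)$. If $N=2$, then $\beta(i)=\sigma i+O(1)$.
\end{theorem}

\begin{ex}
For $P=X^2-(T_1^2+T_2^r)Y^2$ over $\O_2$, with $r\geq3$, Example \ref{exquad} gives $\beta(i)=ri+O(1)$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{artin}]
The upper bound follows the argument of \cite[Section 3]{Ro2}. For $(x,y)\in\O_N^2$ with $P(x,y)\neq0$, put $n=\min(\ord x,\ord y)$. Let $\iota$ be the largest integer such that $(x,y)$ is congruent modulo $\m^\iota$ to a zero of $P$. Then $\iota\geq n$, and $\beta(i)$ is the maximum of $\ord P(x,y)$ over the pairs with $\iota\leq i$.

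Over $\wdh\K_N$, write $P=P_0\prod\ell_\nu^{n_\nu}$. Here the $\ell_\nu$ are pairwise nonproportional linear forms, and $P_0$ has no linear factor. We take each $\ell_\nu$ either with coefficients in $\O_N$, or equal to $X-zY$ with $z\notin\K_N$. Since $\wdh\K_N$ is closed in its finite extensions, $\ord P_0(x,y)=n\deg P_0+O(1)$. The numbers $h_\nu=\ord\ell_\nu(x,y)-n$ are bounded below, and at most one of them exceeds a fixed constant. Thus
\[
\ord P(x,y)=dn+\max\big(0,\max_\nu n_\nu h_\nu\big)+O(1).
\]
If $\ell_\nu$ has coefficients in $\O_N$, the Artin--Rees lemma gives $n+h_\nu\leq\iota+O(1)$. Then $dn+n_\nu h_\nu\leq d\iota+O(1)$. If $\ell_\nu=X-zY$ with $z\notin\K_N$ and $h_\nu$ is large, then $\ord y=n+O(1)$. Theorem \ref{main} gives $h_\nu\leq2\tau(z)n+O(1)$. In all cases $\ord P(x,y)\leq\sigma\iota+O(1)$.

Now let $N=2$, and let $m$ be large. If the maximum defining $\sigma$ is attained at $z$, choose $x,y$ with $\ord(z-x/y)=h_z(m)$. Multiplying both by a power of $T_1$, we arrange that $\ord y=m$. If there is no root $z$, take $(x,y)=T_1^m(x_0,y_0)$, for a fixed pair with $P(x_0,y_0)\neq0$. In both cases $n=m+O(1)$ and, by Theorem \ref{two}, $\ord P(x,y)=\sigma m+O(1)$.

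For these pairs, $h_\nu=O(1)$ for each form $\ell_\nu$ with coefficients in $\O_2$. Every nontrivial zero of $P$ in $\O_2^2$ is a zero of one of these forms. Hence $\iota\leq m+O(1)$, and $\beta(i)\geq\sigma i-O(1)$.
\end{proof}

\end{document}
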